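# Algebraic Time Crystallization from the Quantum Dynamics of a Two-dimensional Disordered Superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearized hydrodynamics predicts that the AC Josephson correlations of two disordered two-dimensional superfluids decay as a power of time, with an exponent fixed by the superfluid stiffnesses. We bound this decay, in time-averaged form, under the exact quantum dynamics of lattice bosons with arbitrary finite-range interactions. A finite, self-averaging compressibility forces at least algebraic decay at every positive temperature. If neutral observables also cluster, each sample contributes at least $T/2\pi D$ to the exponent, to leading order at low temperature, where $D$ is its Drude weight. Spatial order bounds the exponent from the other side. For an immobile normal component the two bounds meet at the hydrodynamic value as $T\to0$.

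---

The phase of a superfluid rotates at a rate set by the chemical potential, and a weak link to a second superfluid turns this rotation into an alternating current. In two dimensions, thermal fluctuations gradually destroy the coherence of that current. Prokof'ev and Svistunov [1] called the resulting regime *algebraic time crystallization*. For two disordered samples they found the current correlator

$$
C(t)\propto\cos(\Delta\mu\,t)\,t^{-\alpha},\qquad \alpha=\eta_1+\eta_2,\qquad \eta_i=\frac{T_i}{2\pi\Lambda_i}. \tag{1}
$$

Here $\Delta\mu=\mu_2-\mu_1$, $\Lambda_i$ is the superfluid stiffness, and $\eta_i$ is the exponent of spatial algebraic order. Their derivation treats the phase as a classical Gaussian field obeying a linear wave equation, with heat transport neglected. Related long-wavelength calculations exist for planar magnets [2] and superconducting films [3].

The rigorous results we know of concern other quantities. The McBryan–Spencer and Koma–Tasaki bounds [4] control equal-time correlations. The no-go theorem for time crystals [5] concerns volume-averaged operators. Wegner's disorder averaging [6] smooths single-particle and few-particle spectra. In a superfluid, however, the line is pinned to $\Delta\mu$ in every realization of the disorder, so averaging does not obviously broaden it.

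In this Letter we bound the exponent from both sides without a hydrodynamic description. Quantum effects, nonlinearities and heat transport are all retained. The new result is the proof that coherence *must* decay, with the coefficient of Eq. (1) at low temperature. Its inputs are two static hypotheses and one linear-response coefficient.

***Model and results.*** Each sample is a periodic square lattice with finitely many states per site, such as hard-core bosons or a Bose–Hubbard model with capped occupancy. A site carries a number operator $n_x$ and an operator $b_x$ with $[n_x,b_x]=-b_x$. Omitting the sample index, we write

$$
K=H_0+\sum_x(V_x-\mu)n_x,\qquad \rho\propto e^{-\beta K},\qquad \beta=1/T .
$$

The term $H_0$ is a translation-invariant sum of finite-range terms, each conserving particle number. The $V_x$ are independent centered Gaussians of variance $\sigma^2>0$. The two samples are independent, and all their parameters may differ.

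Thermal and disorder averages are denoted by $\langle\cdot\rangle$ and $\mathbb E$, and $\langle\!\langle\cdot\rangle\!\rangle=\mathbb E\langle\cdot\rangle$. The thermodynamic limit is taken first, along a sequence on which averaged local expectations converge. Constants $c,C$ may depend on fixed parameters, but not on time, frequency, volume or $V$.

We use the Lieb–Robinson bound, which is uniform in on-site terms [7]. For operators with supports of bounded size a distance $d$ apart,

$$
\|[O(s),O']\|_\infty\le C\|O\|_\infty\|O'\|_\infty\, e^{-(d-v|s|)/\xi}. \tag{2}
$$

We take the same $v$ for both samples. As usual, Eq. (2) allows $O(s)$ to be computed, with exponentially small error, from the terms of $K$ within a slightly enlarged light cone.

With unit link amplitude, the current is $J=i(A-A^\dagger)$, where $A=b^\dagger_{1,0}b_{2,0}$. Let $\nu_J$ be the spectral measure of $C(s)=\langle\!\langle J(s)J\rangle\!\rangle$, with evolution by the physical Hamiltonians. The power of the demodulated current is

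$$
P(t)=\langle\!\langle\bar J^\dagger\bar J\rangle\!\rangle,\qquad \bar J=\frac1t\int_0^t e^{i\Delta\mu s}J(s)\,ds .
$$

Equation (1) corresponds to $P(t)\propto t^{-\alpha}$.

Our two hypotheses involve an exponent $\gamma\in(0,1]$.

**(H1) Finite, self-averaging compressibility.** Define the static response $\chi[h]=-\sum_{x,y}h_xh_y\,\partial\langle n_x\rangle/\partial V_y$. There is a $\kappa$ such that, for each compactly supported Lipschitz function $h_0$ and $h_x=h_0(x/R)$,

$$
\mathbb E\Big(\chi[h]-\kappa\sum_xh_x^2\Big)_+\le C_{h_0}R^{2-\gamma}.
$$

**(H2) Clustering of neutral observables.** Let $O,O'$ conserve particle number. Suppose each acts, and depends on $V$, only within a disc of radius $r\ge1$, the centers being $d\ge1$ apart. Then

$$
|\langle\!\langle OO'\rangle\!\rangle-\langle\!\langle O\rangle\!\rangle\langle\!\langle O'\rangle\!\rangle|\le C\|O\|_\infty\|O'\|_\infty\,r^2d^{-\gamma}.
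$$

To define the Drude weight, put $N_h=\sum_xh_xn_x$ and introduce local bond currents by $i[K,N_h]=\sum_e(\nabla_eh)\,j_e$. If a unit phase gradient is imprinted at time zero, the linear response of the current at time $s$, averaged over the two axes, is

$$
\varphi(s)=-\frac i2\sum_{m=1,2}\sum_y y_m\langle\!\langle[n_y,j_{0,m}(s)]\rangle\!\rangle .
$$

Fix once and for all a smooth even function $w\ge0$, supported in $[-1,1]$, with unit integral. Set

$$
D_\tau=\iint w(u)w(u')\,\varphi\big(\tau(u-u')\big)\,du\,du'.
$$

The Drude weight is the long-time limit of $D_\tau$. We allow $D$ to be any positive number with $\limsup_{\tau\to\infty}D_\tau\le D$. The immobile normal component assumed in Ref. [1] corresponds to $D=\Lambda$: only the supercurrent persists.

Finally, let $g_i(x)=\langle\!\langle b^\dagger_{i,x}b_{i,0}\rangle\!\rangle$ and

$$
\alpha_D=\sum_{i=1,2}\frac{T_i}{2\pi D_i},\qquad
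\zeta=\max\Big\{1,\ \max_i\frac{v^2(\kappa_i+T_i/\sigma_i^2)}{D_i}\Big\}.
$$

**Theorem.** *There are absolute constants $c_0,C_0>0$ such that the following hold for $t\ge1$.*

*(a) With no hypothesis, for every $|x|\ge3vt$,*

$$
P(t)\ge|g_1(x)g_2(x)|-Ct^{-2}. \tag{3}
$$

*(b) If one of the samples obeys (H1), then*

$$
P(t)\le Ct^{-a},\qquad \sup_\omega\nu_J\big([\omega-1/t,\omega+1/t]\big)\le Ct^{-a} \tag{4}
$$

*for every $a$ satisfying, with the parameters of that sample,*

$$
a<\min\Big\{\gamma,\ \frac{c_0}{1+v^2(\kappa/T+\sigma^{-2})}\Big\}.
$$

*(c) If both samples obey (H1) and (H2), and $\alpha_D<1$, then Eq. (4) holds for every*

$$
a<\min\Big\{\frac{\gamma}{10},\ \alpha_D\Big[1-C_0\frac{1+\ln\zeta}{\ln(1/\alpha_D)}\Big]\Big\}. \tag{5}
$$

Suppose now that the samples have algebraic order, $|g_i(x)|\ge c|x|^{-\eta_i}$ with $\eta_i=T_i/2\pi\Lambda_i$, and that $D_i=\Lambda_i$. Then $\alpha_D=\alpha$. If $\zeta$ and $1/\gamma$ remain bounded as the temperatures are lowered, the theorem gives

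$$
c\,t^{-\alpha}\le P(t)\le C\,t^{-\alpha\,[1-O(1/\ln(1/\alpha))]}. \tag{6}
$$

The exponent of Eq. (1) is then exact to leading order in temperature.

***Calculations.*** From here on, operators evolve with $K=K_1+K_2$. The physical evolution of $A$ differs from this one by the factor $e^{-i\Delta\mu s}$. Number conservation removes all cross terms between $A$ and $A^\dagger$. Hence $P$ and $\nu_J$ are each a sum of two nonnegative contributions, one from $A$ and one from $A^\dagger$.

Relabeling $(n,b,V,\mu)\to(-n,b^\dagger,-V,-\mu)$ in one sample preserves $K$, $|g_i|$, $D$ and the hypotheses. It therefore suffices to treat $A=b_{1,0}b_{2,0}$. We work in a finite volume and pass each inequality to the limit.

*1. The lower bound.* Causality and thermal equilibrium make correlations outside the light cone almost static. This is known in relativistic field theory [8], and a similar mechanism is used in Ref. [5]. We give the lattice argument for completeness.

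In one sample, with eigenvalues $E_j$ of $K$ and Gibbs weights $\rho_j$, define

$$
dm(\omega)=\sum_{jk}\rho_j\langle j|b_x^\dagger|k\rangle\langle k|b_0|j\rangle\,\delta(\omega-E_j+E_k)\,d\omega .
$$

Then

$$
\langle b_x^\dagger(s)b_0\rangle=\int e^{i\omega s}dm,\qquad
\langle[b_x^\dagger(u),b_0]\rangle=\int e^{i\omega u}(1-e^{\beta\omega})\,dm .
$$

For $|s|\le t$, define $\hat k$ by

$$
\frac{(e^{i\omega s}-1)\,e^{-\omega^2/t^2}}{1-e^{\beta\omega}}=\int\hat k(u)\,e^{i\omega u}du .
$$

The left side is analytic for $|\mathrm{Im}\,\omega|<2\pi/\beta$. Integration along the real axis gives $|\hat k(u)|\le Ct^2$. Integration along $\mathrm{Im}\,\omega=\pm\pi/\beta$ gives $|\hat k(u)|\le Ct\,e^{-\pi(|u|-t)/\beta}$.

For $|x|\ge3vt$ and $|u|\le2t$, the commutator is exponentially small in $t$ by Eq. (2). For $|u|>2t$, so is the integral of $|\hat k|$. Therefore

$$
\int(e^{i\omega s}-1)e^{-\omega^2/t^2}dm=\int\hat k(u)\langle[b_x^\dagger(u),b_0]\rangle\,du=O(e^{-ct}).
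$$

Removing the Gaussian factor costs at most

$$
2t^{-2}\int\omega^2|dm|\le2t^{-2}\|[K,b_x]\|_\infty\|[K,b_0]\|_\infty ,
$$

whose disorder average is $O(t^{-2})$. Thus $\langle\!\langle b_x^\dagger(s)b_0\rangle\!\rangle=g(x)+O(t^{-2})$.

Let $\bar A=t^{-1}\int_0^tA(s)\,ds$, and let $\bar A_x$ be its translate. Translation invariance and the Cauchy–Schwarz inequality give

$$
P(t)\ge\langle\!\langle\bar A^\dagger\bar A\rangle\!\rangle\ge|\langle\!\langle\bar A_x^\dagger\bar A\rangle\!\rangle|=|g_1(x)g_2(x)|+O(t^{-2}).
$$

This proves part (a).

*2. Shifting the potential.* For the upper bounds we use matrix-valued functions of $V$, with inner product and norm

$$
(X,Y)=\int dV\,\mathrm{Tr}\,X^\dagger Y,\qquad\|X\|^2=(X,X).
$$

Let $p(V)$ be the density of the disorder and $\Psi=(p\rho)^{1/2}$. Fix any frequency $\omega_0$ and put $\mathcal L=t([K,\cdot]-\omega_0)$. Let $\nu$ be the spectral measure of $[K,\cdot]$ in the vector $A\Psi$, and write

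$$
\nu_t[Q]=\int Q\big(t(\omega-\omega_0)\big)\,d\nu(\omega).
$$

Our filters are real functions $f(z)=\int\hat f(u)e^{iuz}du$, with $\hat f$ smooth and supported in $[-1,1]$. This class is closed under differentiation and under multiplication by $z$. One such filter is $\lambda(z)=\int w(u)e^{iuz}du$. It is even, with $|\lambda|\le\lambda(0)=1$. Define

$$
A_f=f(\mathcal L)A=\int\hat f(u)\,e^{-iut\omega_0}A(tu)\,du .
$$

Then $\|A_f\|_\infty\le C$ and $(A_{f_1}\Psi,A_{f_2}\Psi)=\nu_t[f_1f_2]$.

We perturb the potential with the logarithmic profile of Ref. [4]. Fix $\ell\ge1$ and set $h_x=h_0(x/t)$, where $h_0(r)=1$ for $r\le3v$, $h_0(r)=0$ for $r\ge3ve^\ell$, and $h_0$ is linear in $\ln r$ in between. Direct integration gives

$$
\int|\nabla h_0|^2=\frac{2\pi}{\ell},\qquad \int h_0^2\le\frac{9\pi v^2e^{2\ell}}{2\ell^2}. \tag{7}
$$

Choose weights $\theta_i\ge0$ with $\theta_1+\theta_2=1$, and define

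$$
\mathcal N=\sum_i\theta_iN_{i,h},\qquad \partial=-\frac1t\sum_{i,x}\theta_ih_x\frac{\partial}{\partial V_{i,x}},
$$

so that $\partial K=-\mathcal N/t$. Since $h=1$ throughout the light cone, Eq. (2) gives

$$
[\mathcal N,A(s)]=-A(s)+O(e^{-ct}),\qquad|s|\le2t. \tag{8}
$$

Inserting this in Duhamel's formula gives $\partial A(s)=i(s/t)A(s)+O(e^{-ct})$. In operator norm, therefore,

$$
\partial A_f=A_{f'}+O(e^{-ct}). \tag{9}
$$

The perturbation thus translates the frequency filter.

Next we differentiate the state. In one sample, let $\psi_j$ be the eigenvalues of $\Psi$ in the eigenbasis of $K$. Put $\omega_{jk}=E_j-E_k$ and $l_{jk}=(\psi_j-\psi_k)/\ln(\psi_j/\psi_k)$, with $l_{jk}=\psi_j$ when the two coincide. Then

$$
\psi_j-\psi_k=-\tfrac\beta2\omega_{jk}l_{jk},\qquad|l_{jk}-\psi_j|\le|\psi_j-\psi_k|. \tag{10}
$$

The inequality $l_{jk}\le(\psi_j+\psi_k)/2$ implies $(\psi_j-\psi_k)^2\le-\tfrac\beta4\omega_{jk}(\psi_j^2-\psi_k^2)$. Multiplying by $|(N_h)_{jk}|^2$, summing, and integrating over $V$ gives

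$$
\|[\Psi,N_h]\|^2\le\tfrac\beta4\langle\!\langle[N_h,[K,N_h]]\rangle\!\rangle\le C\sum_e(\nabla_eh)^2=O(1). \tag{11}
$$

Differentiating the factor $e^{-\beta K/2}$ in $\Psi$ produces the matrix elements $(\beta\theta/2t)(N_h)_{jk}l_{jk}$. By Eqs. (10) and (11), replacing $l_{jk}$ by $\psi_j$ costs $O(1/t)$ in norm. Including the partition function and $p(V)$, and combining the samples, we obtain

$$
\partial\Psi=\tfrac12\Psi S+O(1/t), \tag{12}
$$

$$
S=\frac1t\sum_i\theta_i\Big[\beta_i\big(N_{i,h}-\langle N_{i,h}\rangle\big)+\sigma_i^{-2}\sum_xh_xV_{i,x}\Big].
$$

The derivative of the Hermitian operator $S$ is a scalar:

$$
\partial S=-\hat I,\qquad\hat I=t^{-2}\sum_i\theta_i^2\Big(\beta_i\chi_i[h]+\sigma_i^{-2}\sum_xh_x^2\Big).
$$

By (H1), $\mathbb E(\hat I-I)_+=O(t^{-\gamma})$, where

$$
I=\sum_i\theta_i^2(\beta_i\kappa_i+\sigma_i^{-2})\int h_0^2 .
$$

We now integrate by parts in $V$, as in the proof of the van Trees inequality [9]. The integral of a total derivative vanishes because $p(V)$ is Gaussian. Applied to $\mathrm{Tr}(\Psi^2S)$, this gives $\|\Psi S\|^2=\mathbb E\hat I+O(\|\Psi S\|/t)$, so $\|\Psi S\|=O(1)$. Applied to the integrand of $(A_{f_1}\Psi,A_{f_2}\Psi)$, with Eqs. (9) and (12), it gives

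$$
(A_{f_1}\Psi,A_{f_2}\Psi S)=-\nu_t[(f_1f_2)']+O(1/t). \tag{13}
$$

Applied to the integrand of $(A_f\Psi,A_f\Psi S)$, it gives

$$
0=2\,\mathrm{Re}(A_{f'}\Psi,A_f\Psi S)+\|A_f\Psi S\|^2-(A_f\Psi,A_f\Psi\hat I)+O(1/t).
$$

Using Eq. (13) for the first term and $\hat I\le I+(\hat I-I)_+$ for the third, we find

$$
\|A_f\Psi S\|^2\le\nu_t[(f^2)''+If^2]+O(t^{-\gamma}). \tag{14}
$$

The main term here is proportional to the filtered spectral weight, however small that weight has become. This is what allows a power law to be extracted.

*3. From one time scale to all.*

**Lemma.** *Let $0<\gamma'\le1$, and suppose $\nu_t[Q]\ge-Ct^{-\gamma'}$ for all large $t$. Suppose also that*

$$
Q(z)\le G(|z|)-\Gamma_-\mathbf 1_{|z|\le1},\qquad\Gamma_+=\int_0^\infty G(z)\max(1,z)\frac{dz}z<\infty,
$$

*where $\Gamma_->0$, $G\ge0$ and $G(0)=0$. Then, for $0<a<\min(\gamma',\Gamma_-/\Gamma_+)$,*

$$
\int\min\big(1,|t(\omega-\omega_0)|^{-a}\big)\,d\nu\le Ct^{-a}. \tag{15}
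$$

*Proof.* Put $y=|\omega-\omega_0|$. After enlarging $C$, we have for all $t>0$

$$
\Gamma_-\,\nu(y\le1/t)\le\int G(ty)\,d\nu+C\min(1,t^{-\gamma'}).
$$

Multiply by $t^{a-1}$ and integrate over $0<t<t_1$. With $t_y=\min(t_1,1/y)$, the left side becomes $(\Gamma_-/a)\int t_y^a\,d\nu$. On the right, $t^a\le t_y^a\max(1,ty)$, so the first term is at most $\Gamma_+\int t_y^a\,d\nu$. The second term is bounded because $a<\gamma'$. Hence $\int t_y^a\,d\nu\le C$, which is Eq. (15). ∎

Equation (15), uniformly in $\omega_0$, implies both bounds in Eq. (4). For the first, note that $P$ is a sum of two integrals of the form $\nu_t[4z^{-2}\sin^2(z/2)]$.

For part (b), take $\ell=1$, put all the weight $\theta$ on the sample obeying (H1), and set $q=1+I$. Expand $\|qA_{z\lambda}\Psi+A_\lambda\Psi S\|^2\ge0$ using Eqs. (13) and (14). This gives $\nu_t[Q]\ge-Ct^{-\gamma}$ with

$$
Q=q^2z^2\lambda^2-2q(z\lambda^2)'+(\lambda^2)''+I\lambda^2 .
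$$

This is an even Schwartz function with $Q(0)\le-q$. We may take $\Gamma_-=q$ and $G=C_*q^2\min(z^2,z^{-2})$. Here and below, $C_*$ denotes absolute constants. Then $\Gamma_-/\Gamma_+\ge1/(C_*q)$, and Eq. (7) gives part (b).

*4. Current fluctuations.* To obtain the sharp coefficient we use the fact that $S$ changes slowly in time, at a rate controlled by $D$. Set $\tau=t^{\gamma/10}$ and

$$
\tilde N_h=\int w(u)N_h(\tau u)\,du,\qquad(\tilde N_h)_{jk}=\lambda(\tau\omega_{jk})(N_h)_{jk}.
$$

Let $\tilde{\mathcal N}$ and $\tilde S$ be $\mathcal N$ and $S$ with $\tilde N_h$ in place of $N_h$. Define the anti-Hermitian operator

$$
B=t[K,\tilde S]=\sum_i\theta_i\beta_i[K_i,\tilde N_{i,h}].
$$

Two elementary bounds will be used. First, $\psi_j|1-\lambda(\tau\omega_{jk})|\le C\tau|\psi_j-\psi_k|$, because $|\psi_j-\psi_k|=\psi_j|1-e^{\beta\omega_{jk}/2}|$. Second, $|\omega\lambda(\tau\omega)|\le C/\tau$. Together with Eqs. (10) and (11), they give

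$$
\|\Psi(\tilde S-S)\|=O(\tau/t),\qquad[\Psi,\tilde{\mathcal N}]=-\tfrac12\Psi B+O(1/\tau). \tag{16}
$$

Since $|\lambda|\le1$, Eqs. (11) and (16) also give $\|\Psi B\|=O(1)$.

Put $X=A_\lambda\Psi$ and consider the self-adjoint map $\delta Y=[Y,\tilde{\mathcal N}]-Y$. Equations (8) and (16) yield

$$
\delta X=-\tfrac12XB+O(1/\tau).
$$

We also have the exact identity $\delta(XB)=(\delta X)B-XW$, where $W=[\tilde{\mathcal N},B]$ is Hermitian. Self-adjointness of $\delta$ and $B^\dagger=-B$ then imply $2\,\mathrm{Re}(XB,\delta X)=-(X,XW)$. Consequently,

$$
\|XB\|^2=(X,XW)+O(1/\tau). \tag{17}
$$

It remains to show that $W$ self-averages. We have $W=\sum_i\theta_i^2\beta_iM_i$, where in each sample

$$
M=[\tilde N_h,[K,\tilde N_h]]=\sum_e(\nabla_eh)M_e,
$$

$$
M_e=-i\iint w(u)w(u')\,[N_h(\tau u),j_e(\tau u')]\,du\,du'.
$$

Since $j_e$ is neutral, we may subtract from $h$ in $M_e$ its value at the bond $e$. Equation (2) then gives $\|M_e\|_\infty\le C\tau^3/t$. Up to $O(e^{-c\tau})$, the operator $M_e$ is a neutral observable that acts, and depends on $V$, only within distance $C\tau$ of $e$.

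Thus $M$ is a sum of $O(t^2)$ such observables, each of norm $O(\tau^3/t^2)$. Hypothesis (H2) bounds its variance:

$$
\langle\!\langle(M-\langle\!\langle M\rangle\!\rangle)^2\rangle\!\rangle\le C\Big(\frac{\tau^3}{t^2}\Big)^2\tau^2\,t^{4-\gamma}=C\tau^8t^{-\gamma}=Ct^{-\gamma/5}.
$$

To find its mean, linearize $h$ around each bond. Where $h_0$ is smooth, the error in $(\nabla_eh)M_e$ is $O(\tau^4/t^3)$. The $O(t\tau)$ bonds near the two circles where $h_0$ has a kink contribute $O(\tau^4/t)$ in total. By stationarity, translation invariance and the radial symmetry of $h_0$,

$$
\langle\!\langle M\rangle\!\rangle=\frac{2\pi}\ell D_\tau+O(\tau^4/t).
$$

Now choose $\theta_i=T_i/(2\pi D_i\alpha_D)$, so that $\sum_i2\pi\theta_i^2\beta_iD_i=1/\alpha_D$. For large $t$ we then have $\langle\!\langle W\rangle\!\rangle\le(1+1/\ell)/(\alpha_D\ell)$. The fluctuating part of $W$ contributes at most $C\|\Psi(W-\langle\!\langle W\rangle\!\rangle)\|$ to Eq. (17). Hence

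$$
\|XB\|^2\le\frac{1+1/\ell}{\alpha_D\ell}\,\nu_t[\lambda^2]+O(t^{-\gamma/10}). \tag{18}
$$

*5. The sharp coefficient.* We use a variational resolvent bound, a device familiar from work on superdiffusion [10]. Put $F=A_{z\lambda}\Psi$ and $Y=X\tilde S$. For any $q,\epsilon>0$, the vector $(\epsilon^2+\mathcal L^2)^{-1/2}F+q(\epsilon^2+\mathcal L^2)^{1/2}Y$ has nonnegative squared norm:

$$
0\le\nu_t\Big[\frac{z^2\lambda^2}{\epsilon^2+z^2}\Big]+2q\,\mathrm{Re}(F,Y)+q^2\big(\epsilon^2\|Y\|^2+\|\mathcal LY\|^2\big). \tag{19}
$$

The Leibniz rule gives $\mathcal LY=F\tilde S+XB$, so

$$
\|\mathcal LY\|^2\le(1+\ell)\|F\tilde S\|^2+(1+1/\ell)\|XB\|^2 .
$$

By Eq. (16), Eqs. (13) and (14) remain valid for $\tilde S$, with an extra error $O(\tau/t)$. Take $q=\alpha_D\ell$ and substitute Eqs. (13), (14) and (18) into Eq. (19). We obtain $\nu_t[Q]\ge-Ct^{-\gamma/10}$ with

$$
Q=\frac{z^2\lambda^2}{\epsilon^2+z^2}+Q_1,
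$$

$$
\begin{aligned}
Q_1={}&-2q(z\lambda^2)'+q(1+1/\ell)^2\lambda^2+q^2\epsilon^2\big[(\lambda^2)''+I\lambda^2\big]\\
&+q^2(1+\ell)\big[(z^2\lambda^2)''+Iz^2\lambda^2\big].
\end{aligned}
$$

Choose

$$
\ell=\tfrac14\ln(1/\alpha_D),\qquad\epsilon=e^{-\ell}\zeta^{-1/2}.
$$

If the bracket in Eq. (5) is not positive, there is nothing to prove. Otherwise, for $C_0$ large enough, $\ell$ is large and $\zeta\le e^\ell$. Equation (7) and the definition of $\zeta$ give $I\le C_*\zeta e^{2\ell}/(\alpha_D\ell^2)$. Since $\alpha_D=e^{-4\ell}$, it follows that

$$
q\epsilon^2I\le C_*/\ell,\qquad q\ell\le C_*/\ell,\qquad q^2\ell I\le C_*\ell e^{-\ell}\le C_* .
$$

Thus $Q_1$ is a combination of fixed even Schwartz functions with absolutely bounded coefficients, and

$$
Q_1(0)\le-q(1-C_*/\ell).
$$

The Lemma therefore applies with $\Gamma_-=\alpha_D\ell(1-C_*/\ell)$ and

$$
G(z)=\frac{z^2}{\epsilon^2+z^2}\mathbf 1_{z\le1}+C_*\min(z^2,z^{-2}).
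$$

For this choice,

$$
\Gamma_+\le\ln(1/\epsilon)+C_*=\ell+\tfrac12\ln\zeta+C_* .
$$

We conclude that

$$
\frac{\Gamma_-}{\Gamma_+}\ge\alpha_D\Big[1-C_*\frac{1+\ln\zeta}{\ell}\Big],
$$

which proves part (c). ∎

***Measuring the exponent.*** The quantity $P(t)$ is accessible by atom counting, in a variant of the protocol of Ref. [1]. A uniform energy offset applied to one sample changes neither its state nor $K$, and it can be tuned so that $\Delta\mu=0$. One then opens a link $-J_0(A+A^\dagger)$ for a time $t$. To second order in $J_0$, the mean square number of transferred atoms is $J_0^2t^2P(t)$.

Under the conditions of Eq. (6), this second-order signal grows as $t^{2-\alpha}$, to leading order in the exponent $\alpha$. A sharp Josephson line would give $t^2$, and a bounded spectral density would give at most $t$. The line therefore has no delta-function component, yet it is singular.

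***Scope of the result.*** Hypotheses (H1) and (H2), the spatial algebraic order, and the equality $D=\Lambda$ are inputs. We have not verified them for a particular Hamiltonian in its superfluid phase. If $D>\Lambda$, the theorem still places the exponent between $\alpha_D[1-o(1)]$ and $\eta_1+\eta_2$ at low temperature.

The bounds concern disorder-averaged, time-averaged coherence, and they do not give the pointwise law (1). The two exponents agree only asymptotically, with a logarithmic relative error, so their equality at fixed temperature remains open. Disorder is needed in the proof, although in Eq. (5) its strength enters explicitly only through $\ln\zeta$.

---

[1] N. V. Prokof'ev and B. V. Svistunov, *Algebraic time crystallization in a two-dimensional superfluid*, JETP **127**, 860 (2018).

[2] D. R. Nelson and D. S. Fisher, Phys. Rev. B **16**, 4945 (1977).

[3] M. Hermele, G. Refael, M. P. A. Fisher, and P. M. Goldbart, *Fate of the Josephson effect in thin-film superconductors*, Nature Phys. **1**, 117 (2005).

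[4] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

[5] H. Watanabe and M. Oshikawa, Phys. Rev. Lett. **114**, 251603 (2015); H. Watanabe, M. Oshikawa, and T. Koma, *Proof of the absence of long-range temporal orders in Gibbs states*, arXiv:1911.12939.

[6] F. Wegner, Z. Phys. B **44**, 9 (1981); W. Kirsch, *A Wegner estimate for multi-particle random Hamiltonians*, arXiv:0704.2664.

[7] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele and R. Sims, *On the dynamics of lattice systems with unbounded on-site terms in the Hamiltonian*, arXiv:1410.8174, Theorem 3.1.

[8] S. Caron-Huot and G. D. Moore, *Spacelike thermal correlators are almost time-independent*, arXiv:2209.02641.

[9] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[10] C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).
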